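\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\L{\mathcal L}
\def\W{\mathcal W}
\def\Rr{\mathcal R}
\def\ve{\varepsilon}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp Collapse Threshold and Classification of Minimal Mass Blow-up for the Planar Schr\"odinger-Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent planar Schr\"odinger-Poisson system with an attractive logarithmic convolution potential, a focusing cubic term and an external potential of at most quadratic growth. We prove that finite time blow-up occurs at mass $\rho$ if and only if $\rho\ge\rho^*$, where $\rho^*$ is the mass at which constraint minimizers cease to exist. At $\rho=\rho^*$ we classify all blow-up solutions in the energy space, with no assumption of symmetry, decay or rate. Up to a phase, there is exactly one for each blow-up time, blow-up point, final momentum and energy. All of them blow up at the rate $(T-t)^{-1}|\ln(T-t)|^{-1/2}$.
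\end{abstract}

\section{Introduction}

This paper is about the planar Schr\"odinger-Poisson system. Once the Poisson equation is solved, it reads
\begin{equation}\label{SP}
i\partial_t\psi=-\Delta\psi+V(x)\psi+\gamma\big(\ln*|\psi|^2\big)\psi-|\psi|^2\psi\quad\text{in }\R^2,
\end{equation}
where $\gamma>0$ and $(\ln*d)(x)=\int\ln|x-x'|\,d(x')\,dx'$. It models a planar condensate with attractive contact interaction which moves in its own Newtonian field and in a trap $V$. We assume throughout that
\begin{equation}\label{V}
V\in C^\infty(\R^2,\R)\ \text{is bounded below},\qquad \partial^\alpha V\in L^\infty(\R^2)\ \text{for all }|\alpha|\ge2 .
\end{equation}
This covers $V=0$, the logarithmic potential $V=\ln(1+|x|^2)$ and all harmonic traps. The flow conserves the mass $\|\psi\|_2^2$ and the energy
\[
E(u)=\frac12\int\big(|\nabla u|^2+V|u|^2\big)+\frac\gamma4D(u)-\frac14\int|u|^4,\qquad
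D(u)=\iint\ln|x-x'|\,|u(x)|^2|u(x')|^2 ,
\]
and the energy space is $X=\{u\in H^1(\R^2):\int(|V|+\ln(1+|x|^2))|u|^2<\infty\}$.

The standing waves of \eqref{SP} have been studied extensively; see \cite{CW,CJ,DFJ,GLL} and their references. Let $Q$ be the positive radial solution in $H^1(\R^2)$ of $-\Delta Q+Q=Q^3$, which is unique \cite{Kw}, and let $\rho^*=\|Q\|_2^2$. For $V=\ln(1+|x|^2)$ and $\gamma=1$, Guo, Liang and Li \cite{GLL} showed that $E$ has a minimizer of mass $\rho$ exactly when $\rho<\rho^*$; see \cite{CJ} for $V=0$. They also showed that, as $\rho\nearrow\rho^*$, the minimal energy tends to $-\infty$ and the positive minimizer is unique and shrinks to a point with profile $Q$. This suggests that $\rho^*$ is the mass at which the wave collapses, but these results concern stationary states only.

Much less is known about the evolution. For $V=0$, Masaki \cite{Mas} proved local well-posedness in $X$ and global existence for small data. To our knowledge, no solution of \eqref{SP} was known to blow up in finite time. Glassey's argument \cite{Gl} does not apply. It needs an upper bound on $\|\nabla\psi\|_2^2-\frac12\|\psi\|_4^4$, whereas concentration drives $D(\psi)$ to $-\infty$ and hence this quantity to $+\infty$.

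For $\gamma=0$ and $V=0$, the pseudo-conformal symmetry gives an explicit blow-up solution of mass $\rho^*$, and Merle \cite{Me93} proved that it is the only one up to symmetries. Blow-up solutions of minimal mass persist under smooth potentials \cite{BCD,Mat1}. Rapha\"el and Szeftel \cite{RS} constructed and classified them for an inhomogeneous cubic equation, where the rate is still the pseudo-conformal one. A singular subcritical perturbation changes the rate. In that case radial minimal solutions were constructed by Le Coz, Martel and Rapha\"el \cite{LMR} for a second power, and by Matsui \cite{Mat2,Mat3} for singular potentials and Riesz-type Hartree terms. These three papers do not prove uniqueness, which \cite{LMR} singles out as a delicate question, and they do not cover the unbounded kernel $\ln|x|$.

Our purpose is to decide at which masses \eqref{SP} collapses, and to describe every collapse at the threshold. Equation \eqref{SP} is invariant under $\psi(t)\mapsto\bar\psi(T-t)$, so we place the singularity at $t=0$ and approach it from the right. A \emph{collapsing solution} is a solution $\psi\in C((0,t_0];X)$, for some $t_0>0$, such that $\|\nabla\psi(t)\|_2\to\infty$ as $t\downarrow0$. By Lemma \ref{lem:lwp}, every non-global solution is of this form after a time translation and possibly a time reversal.

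\begin{theorem}\label{thm:1}
Assume $\gamma>0$ and \eqref{V}.
\begin{enumerate}
\item If $\rho<\rho^*$, every solution of mass $\rho$ is global and bounded in $H^1(\R^2)$.
\item If $\rho\ge\rho^*$, there is a collapsing solution of mass $\rho$. More precisely, for every $x_0\in\R^2$ and $f\in C_c^\infty(\R^2\setminus\{x_0\})$, there is a collapsing solution of mass $\rho^*+\|f\|_2^2$ such that $|\psi(t)|^2\rightharpoonup\rho^*\delta_{x_0}+|f|^2$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

In the setting of \cite{GLL}, collapse is therefore possible exactly when there is no minimizer. Our main result is the following classification at the threshold.

\begin{theorem}\label{thm:2}
Assume $\gamma>0$ and \eqref{V}.
\begin{enumerate}
\item For every collapsing solution $\psi$ of mass $\rho^*$ there are $x_0,p_0\in\R^2$ such that
\begin{equation}\label{data}
|\psi(t)|^2\rightharpoonup\rho^*\delta_{x_0}\quad\text{and}\quad\Im\int\bar\psi\nabla\psi(t)\to\rho^*p_0\qquad\text{as }t\downarrow0 .
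\end{equation}
\item For every $(x_0,p_0,E_0)\in\R^2\times\R^2\times\R$ there is a collapsing solution of mass $\rho^*$ and energy $E_0$ which satisfies \eqref{data}. It is unique up to a constant phase factor.
\end{enumerate}
\end{theorem}

Every real number occurs as the energy, whereas the minimal solutions for $\gamma=0$, $V=0$ have positive energy. To prove uniqueness we write two solutions in one explicit moving frame and estimate their difference. The errors are of critical size as powers of $t$, but each gains a negative power of $|\ln t|$, and this gives a contraction. The same estimate, with a source term, yields Theorem \ref{thm:1}(2).

This argument needs the precise limiting behavior of an arbitrary collapsing solution. To state it, put
\[
M=\rho^*,\qquad K=\int|y|^2Q^2,\qquad g=\frac{\gamma M^2}2,\qquad h_0=2E_0-M\big(|p_0|^2+V(x_0)\big)-\frac\gamma2D(Q).
\]
For small $t>0$, define an increasing function $\lambda_*$ and a classical trajectory $(z_*,p_*)$ by
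\begin{equation}\label{ode}
\frac K4\dot\lambda_*^2+g\ln\lambda_*=h_0,\qquad \dot z_*=2p_*,\qquad \dot p_*=-\nabla V(z_*),\qquad(\lambda_*,z_*,p_*)(0)=(0,x_0,p_0).
\end{equation}
Then $\lambda_*\ddot\lambda_*=-2g/K$, so $\lambda_*$ is concave, and $\lambda_*(t)\sim2\sqrt{g/K}\;t|\ln t|^{1/2}$. Given functions $\lambda,z,p$ of $t$, set
\[
(\T v)(x)=\frac1\lambda v\Big(\frac{x-z}\lambda\Big)\exp\Big(ip\cdot(x-z)+\frac{i\dot\lambda}{4\lambda}|x-z|^2\Big),
\]
and write $\T_*$ when $(\lambda,z,p)=(\lambda_*,z_*,p_*)$.

\begin{theorem}\label{thm:3}
Let $\psi$ be a collapsing solution of mass $\rho^*$ and energy $E_0$. Then $x\psi(t)\in L^2(\R^2)$, \eqref{data} holds for some $x_0,p_0$, and for small $t$ there is $\theta(t)\in\R$ such that
\begin{equation}\label{P}
\psi(t)=e^{i\theta(t)}\T_*\big(Q+\ve(t)\big),\qquad\|\ve(t)\|_{H^1}\le C\lambda_*(t)^2,\qquad\|y\ve(t)\|_2\le Ct .
\end{equation}
In particular,
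\[
\lim_{t\downarrow0}\;t|\ln t|^{1/2}\,\|\nabla\psi(t)\|_2=\frac{\|yQ\|_2}{\sqrt{2\gamma\rho^*}} .
\]
\end{theorem}

Thus the rate depends neither on the trap nor on the energy, and data of mass $\rho^*$ with infinite variance give global solutions.

There are two difficulties in the proof of Theorem \ref{thm:3}. Firstly, the collapse releases an unbounded amount of energy, so the usual proof that the variance is finite \cite{Me93,HK} breaks down. We replace it by the convexity in time of exterior moments. Secondly, the equations for the moments admit a spurious solution, in which radiation of vanishing mass carries a fixed amount of energy. We exclude it by a second convexity property and a Lyapunov function with exact constants; see Steps 2 and 4 in Subsection 3.3. No refined approximate profile is needed.

Several tools are taken from earlier work. Inequality \eqref{banica} is due to Banica \cite{Ba}, and the construction by compactness goes back to Merle \cite{Me90}. Energy estimates around a ground state with a quadratic phase are used in \cite{RS,LMR,Mat1}. The idea of adding a regular part to a minimal solution is due to Bourgain and Wang \cite{BW}. We do not classify blow-up for $\rho>\rho^*$, and we do not address the conjecture of \cite{GLL} on the uniqueness of minimizers for all $\rho<\rho^*$.

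Section 2 collects preliminary facts and proves Theorem \ref{thm:1}(1). Section 3 proves Theorem \ref{thm:3} and constructs the solutions of mass $\rho^*$. Section 4 proves their uniqueness and then treats $\rho>\rho^*$. Some technical proofs are postponed to Appendix A.

\section{Preliminaries}

Adding a constant to $V$ only changes the phase of solutions, so we assume $V\ge0$. Then $|\nabla V|^2\le CV$ by \eqref{V}. We write $\jb x=(1+|x|^2)^{1/2}$, $(u,v)=\Re\int u\bar v$, $Q_a=a^{-1}Q(\cdot/a)$, and
\[
\Sigma=\{u\in H^1:xu\in L^2\}\subset X,\qquad H(u)=\|\nabla u\|_2^2-\tfrac12\|u\|_4^4,\qquad\ell(u)=\frac{\sqrt M}{\|\nabla u\|_2},\qquad b=\frac g{2K}.
\]
The function $Q$ and its derivatives decay exponentially, and $\|\nabla Q\|_2^2=M$. The sharp Gagliardo-Nirenberg inequality \cite{We83} states that
\begin{equation}\label{GN}
H(u)\ge\big(1-\|u\|_2^2/M\big)\|\nabla u\|_2^2 .
\end{equation}
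The linearized operator $\L w=-\Delta w+w-2Q^2w-Q^2\bar w$ is symmetric for $(\cdot,\cdot)$. With $\Lambda Q=Q+y\cdot\nabla Q$, it satisfies
\begin{equation}\label{alg}
\L(iQ)=\L\partial_kQ=0,\qquad\L\Lambda Q=-2Q,\qquad\L(iy_kQ)=-2i\partial_kQ,\qquad\L(i|y|^2Q)=-4i\Lambda Q .
\end{equation}
By \cite{We83,We85,Kw}, the form $(\L w,w)$ is nonnegative on $\{(w,Q)=0\}$, and its null space there is spanned by $iQ,\partial_1Q,\partial_2Q,\Lambda Q$. This gives the standard coercivity estimate (see also \cite{RS})
\begin{equation}\label{coer}
\|w\|_{H^1}^2\le C(\L w,w)+C\Big[(w,Q)^2+(w,iQ)^2+(w,|y|^2Q)^2+\sum_k(w,y_kQ)^2\Big].
\end{equation}

\begin{lemma}\label{lem:log}
For real functions $d$,
\begin{equation}\label{log}
\|\nabla\ln*d\|_\infty\le C(\|d\|_1+\|d\|_3),\qquad
\Big\|\ln*d-\Big(\int d\Big)\ln\jb\cdot\Big\|_\infty\le C\big(\|(1+\ln\jb\cdot)d\|_1+\|d\|_2\big).
\end{equation}
On bounded subsets of $\Sigma$, the functional $D$ is Lipschitz for the $L^2$ norm. If $u\in X$ has mass $\rho$, then
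\begin{equation}\label{Dlow}
D(u)\ge\rho^2\ln\ell(u)-C(\rho).
\end{equation}
\end{lemma}

\begin{proof}
The first bound holds because $|x|^{-1}\in L^{3/2}+L^\infty$. The second follows from
\[
\big|\ln|x-x'|-\ln\jb x\big|\le C+\ln\jb{x'}+\ln^+|x-x'|^{-1}.
\]
It implies the Lipschitz bound, since $D(u)-D(v)=\int(|u|^2-|v|^2)\ln*(|u|^2+|v|^2)$. By scaling, it suffices to prove \eqref{Dlow} when $\ell(u)=1$. In that case $D(u)\ge-\rho\,\|\ln^+|x|^{-1}\|_2\|u\|_4^2\ge-C(\rho)$.
\end{proof}

The next lemma is the local theory of \cite{Mas}, with the potential $V$ added. Its proof is in the Appendix.

\begin{lemma}\label{lem:lwp}
Each datum in $X$ gives a unique maximal solution of \eqref{SP}, continuous in $X$. Mass and energy are conserved, and $\|\nabla\psi(t)\|_2\to\infty$ at a finite endpoint of the interval of existence. Data in $\Sigma$ give solutions continuous in $\Sigma$, and on intervals $I$ of length at most one,
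\begin{equation}\label{str}
\|\nabla\psi\|_{L^4(I\times\R^2)}+\|\jb x\psi\|_{L^4(I\times\R^2)}\le C\big(1+\sup_I\|\psi\|_\Sigma\big)^3 .
\end{equation}
Let $\psi_n$ be solutions of equal mass on $[t_n,t_0]$, where $t_n\downarrow0$, and suppose that for each $\tau>0$ they are uniformly bounded in $\Sigma$ for $t\ge\tau$. Then a subsequence converges in $C_{\rm loc}((0,t_0];L^2)$ to a solution in $C((0,t_0];\Sigma)$.
\end{lemma}

\begin{lemma}\label{lem:GN}
Let $u\in H^1$ have mass $M$, and let $\ell=\ell(u)$. There are $\theta\in\R$ and $\xi\in\R^2$ such that
\begin{equation}\label{stab}
u=e^{i\theta}Q_\ell(\cdot-\xi)+\epsilon,\qquad\|\epsilon\|_2+\ell\|\nabla\epsilon\|_2\le C\ell\,H(u)^{1/2}.
\end{equation}
Moreover, if $\chi$ is real and locally Lipschitz with $u\nabla\chi\in L^2$, then
\begin{equation}\label{banica}
\Big|\Im\int\bar u\,\nabla\chi\cdot\nabla u\Big|\le H(u)^{1/2}\|u\nabla\chi\|_2 .
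\end{equation}
\end{lemma}

Inequality \eqref{banica} expresses that the quadratic polynomial $\tau\mapsto H(e^{i\tau\chi}u)$ is nonnegative. The estimate \eqref{stab} is well known, and we recall its proof in the Appendix.

We also use the virial identities. If $i\partial_t\phi=-\Delta\phi-|\phi|^2\phi+U\phi$ with $U$ real, and $I_\chi=\int\chi|\phi|^2$, then
\begin{equation}\label{vir}
\begin{aligned}
\dot I_\chi&=2\Im\int\bar\phi\,\nabla\chi\cdot\nabla\phi,\\
\ddot I_\chi&=4\int\nabla^2\chi(\nabla\phi,\nabla\bar\phi)-\int\Delta^2\chi\,|\phi|^2-\int\Delta\chi\,|\phi|^4-2\int\nabla\chi\cdot\nabla U\,|\phi|^2 .
\end{aligned}
\end{equation}
For unbounded weights, they follow by truncation once the corresponding moment is finite.

\subsection{Absence of collapse for $\rho<\rho^*$}

\noindent{\bf Proof of Theorem \ref{thm:1}(1).} Since $2E=H+\int V|\psi|^2+\frac\gamma2D$, estimate \eqref{Dlow} gives
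\begin{equation}\label{Hup}
H(\psi)\le C+\frac{\gamma\rho^2}2\ln\|\nabla\psi\|_2
\end{equation}
for every solution of mass $\rho$. If $\rho<M$, then \eqref{GN} and \eqref{Hup} bound $\|\nabla\psi\|_2$, and Lemma \ref{lem:lwp} applies. \qed

\section{Limiting Behavior of Collapsing Solutions of Mass $\rho^*$}

In this section we prove Theorem \ref{thm:3} and the existence part of Theorem \ref{thm:2}. Constants may depend on the solution, and $t_0$ is decreased whenever necessary.

\subsection{Finiteness of the variance}

Let $\psi$ be a collapsing solution of mass $M$, so that $\ell=\ell(\psi(t))\to0$. Put $p=M^{-1}\Im\int\bar\psi\nabla\psi$. The Poisson term exerts no total force, so $M\dot p=-\int\nabla V|\psi|^2$. Let $z$ be a primitive of $2p$, and let
\[
\phi(t,x)=e^{-ip\cdot x}\psi(t,x+z).
\]
Then $\phi$ has zero momentum. Up to a phase depending on $t$ only, it solves the equation preceding \eqref{vir} with
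\[
U=\gamma\ln*|\phi|^2+V(z+x)+\dot p\cdot x .
\]
By \eqref{Hup}, $H(\phi)\le H(\psi)\le C|\ln\ell|$. Applying \eqref{stab} to $\psi$, we find $\xi(t)\in\R^2$ such that for each $R>0$,
\begin{equation}\label{conc}
\int\min(1,|x-\xi|^2)|\phi|^2\le C\ell^2|\ln\ell|,\qquad\int_{|x-\xi|\ge R}\big(|\phi|^2+|\phi|^4\big)\le C_R\,\ell^2|\ln\ell|^2 .
\end{equation}

\begin{lemma}\label{lem:var}
We have $\psi(t)\in\Sigma$, and $z$ can be chosen to be the center of mass. As $t\downarrow0$, the pair $(z,p)$ has a limit $(x_0,p_0)$, and $\xi\to0$ and $\int|x|^2|\phi|^2\to0$. In particular, \eqref{data} holds.
\end{lemma}

\begin{proof}
1. Let $\chi$ be bounded with $\nabla\chi\in W^{1,\infty}$. Since $\phi$ has zero momentum, we may replace $\nabla\chi$ by $\nabla\chi-\nabla\chi(\xi)$ in the formula for $\dot I_\chi$. Then \eqref{banica} and \eqref{conc} give
\begin{equation}\label{flux}
|\dot I_\chi|\le C\ell|\ln\ell|\,\|\nabla\chi\|_{W^{1,\infty}}\le C\|\nabla\chi\|_{W^{1,\infty}} .
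\end{equation}
Taking for $\chi$ a cutoff at a large scale, we see that the measures $|\phi(t)|^2$ are tight. They converge as $t\downarrow0$ by \eqref{flux}, and the limit is a Dirac mass by \eqref{conc}. Choose the constant in $z$ so that the limit is $M\delta_0$. Then $\xi\to0$.

Now apply \eqref{flux} to $\chi=k\tanh((\jb x-1)/k)$ and let $k\to\infty$. This gives $\int(\jb x-1)|\phi|^2\le Ct$. Hence $m(t):=\int|x||\phi|^2$ is finite and tends to $0$. The vector $\int x|\phi|^2$ is constant in time, so it vanishes, and $z$ is the center of mass. Since $\nabla V$ is Lipschitz,
\begin{equation}\label{force}
|\nabla V(z+x)+\dot p|\le C\big(|x|+m(t)\big).
\end{equation}
Taking $x=0$ and using Gronwall's inequality, we see that $(z,p)$ is bounded and has a limit.

2. Let $\chi$ be smooth and convex, with $\chi=0$ on $B_R$ and $|\nabla^2\chi|+|\Delta^2\chi|\le C_1$. The Poisson term contributes to $\ddot I_\chi$ the quantity
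\[
-\gamma\iint\frac{(\nabla\chi(x)-\nabla\chi(x'))\cdot(x-x')}{|x-x'|^2}\,|\phi(x)|^2|\phi(x')|^2 .
\]
The kernel is bounded, and it vanishes on $B_R\times B_R$. Hence, as soon as $|\xi|\le R/2$, \eqref{conc} and \eqref{force} give
\begin{equation}\label{ext}
\ddot I_\chi\ge4\int\nabla^2\chi(\nabla\phi,\nabla\bar\phi)-C\ell^2|\ln\ell|^2-C\int|\nabla\chi|\,(|x|+m)|\phi|^2 .
\end{equation}
Here $C$ depends only on $C_1$ and on a lower bound for $R$.

For $L\ge4$, let $\chi_L$ be radial and zero on $B_1$. We choose it so that $0\le\chi_L''\le1$, $\chi_L''=1$ on $[2,L]$, $\chi_L''=0$ on $[2L,\infty)$, and the derivatives of $\chi_L''$ are bounded uniformly in $L$. Then $\chi_L$ is convex and Lipschitz, and uniformly in $L$,
\[
|\nabla\chi_L|^2\le2\chi_L,\qquad\jb x|\nabla\chi_L|\le C(1+\chi_L).
\]
Thus $I=I_{\chi_L}$ satisfies
\[
\ddot I\ge-k^2(1+I)\ \text{ on }(0,t_0],\qquad I(0+)=0,\qquad|\dot I(t_0)|\le CI(t_0)^{1/2},
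\]
with $k$ and $C$ independent of $L$. We may assume $kt_0\le1$. Multiply the differential inequality by $\sin k(t-\tau)$, integrate over $[\tau,t_0]$ and let $\tau\downarrow0$. We obtain
\[
k\cos(kt_0)\,\big(1+I(t_0)\big)\le k+\sin(kt_0)\,\dot I(t_0)\le k+CI(t_0)^{1/2}.
\]
So $I(t_0)$ is bounded independently of $L$. Since $kt_0<\pi$, the comparison principle for $d^2/dt^2+k^2$ on $(0,t_0)$ gives $I(t)\le Ct$. Letting $L\to\infty$, we get $\int_{|x|>3}|x|^2|\phi|^2\le Ct$. As $m\to0$, the lemma follows.
\end{proof}

\subsection{Equations for the moments}

In this subsection $\psi$ is any solution of mass $M$ with values in $\Sigma$, on an interval where its center of mass $z$ and $p=M^{-1}\Im\int\bar\psi\nabla\psi$ are bounded. Define $\lambda>0$ and $v$ by
\[
K\lambda^2=\int|x-z|^2|\psi|^2,\qquad\psi=\T v .
\]
By \eqref{vir}, $v$ satisfies
\begin{equation}\label{vcon}
\|v\|_2^2=M,\qquad\int y|v|^2=0,\qquad\|yv\|_2^2=K,
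\end{equation}
as well as $\Im\int\bar v\nabla v=0$, $\Im\int\bar v\,y\cdot\nabla v=0$ and $\partial_t|v|^2=-2\lambda^{-2}\operatorname{div}\Im(\bar v\nabla v)$. Put
\[
j=\lambda^{-2}H(v)\ge0,\qquad h=\frac K4\dot\lambda^2+g\ln\lambda,\qquad a=\ell(v).
\]
Then $H(\psi)=M|p|^2+\frac K4\dot\lambda^2+j$ and $D(\psi)=M^2\ln\lambda+D(v)$. Expanding $V$ around $z$, we obtain from the momentum law, from \eqref{vir} with $\chi=|x|^2$, and from the conservation of energy that
\begin{gather}
\dot p=-\nabla V(z)+O(\lambda^2),\qquad\frac d{dt}\big(|p|^2+V(z)\big)=O(\lambda^2),\label{m1}\\
K(\lambda^2)\,\ddot{}\;=8j+2K\dot\lambda^2-4g+O(\lambda^2),\label{m2}\\
h+j+\frac\gamma2D(v)=2E(\psi)-M\big(|p|^2+V(z)\big)+O(\lambda^2).\label{m3}
\end{gather}
In \eqref{m2} we used $\int x\cdot\nabla(\ln*|\phi|^2)\,|\phi|^2=M^2/2$. Where $\dot\lambda>0$, we take $r=\ln\lambda$ as the variable and write $'=d/dr$. Then \eqref{m2} becomes
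\begin{equation}\label{m4}
h'=2j+O(\lambda^2).
\end{equation}

\begin{lemma}\label{lem:static}
Let $v$ satisfy \eqref{vcon}, and put $a=\ell(v)$ and $\delta=aH(v)^{1/2}$. Then $a\le C$. If $\delta$ is small, then $v=e^{i\theta}Q_a(\cdot-\xi)+\epsilon$, where
\begin{equation}\label{s1}
\|\epsilon\|_2+a\|\nabla\epsilon\|_2+|\xi|\le C\delta,\qquad K(1-a^2)=\|y\epsilon\|_2^2+O(\delta),
\end{equation}
and for all $A\ge1$,
\begin{equation}\label{s2}
\big|\,\|(|y|-A)_+v\|_2-\|y\epsilon\|_2\big|+A\|v\|_{L^2(|y|>A)}\le CA\delta+Ce^{-A/C}.
\end{equation}
If moreover $a\ge\frac12$, then $D(v)=D(Q)+M^2\ln a+O(\delta)$.
\end{lemma}

\begin{proof}
The uncertainty inequality $M\le\|yv\|_2\|\nabla v\|_2$ bounds $a$. Decompose $v$ as in \eqref{stab}. Half of the mass lies within a bounded distance of $\xi$, so $|\xi|\le C$ by \eqref{vcon}. Hence $\|y\epsilon\|_2\le C$. Expanding the last two identities in \eqref{vcon} gives
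\[
M\xi=O(\|\epsilon\|_2),\qquad K=Ka^2+M|\xi|^2+\|y\epsilon\|_2^2+O(\|\epsilon\|_2),
\]
which proves \eqref{s1}. Estimate \eqref{s2} follows from $0\le|y|-(|y|-A)_+\le A$ and the decay of $Q$. The last assertion follows from Lemma \ref{lem:log}.
\end{proof}

For a solution we have $\delta=a\lambda j^{1/2}$. The next lemma will be used both for the classification and for the construction.

\begin{lemma}\label{lem:sys}
Suppose that $\dot\lambda>0$, $j\le1$, $a\ge\frac12$ and $\lambda\le\lambda_0$ on $(t_1,t_2]$. Put $r_1=\ln\lambda(t_1+)$ and
\[
s=\frac{h_0}g-r,\qquad F=\int_{r_1}^rj\,dr',\qquad Y=\big\|(|y|-\lambda^{-1/2})_+v\big\|_2 ,
\]
and assume that
\begin{equation}\label{hyp}
h=h_0+2F+O(\lambda^2),\qquad j+2F+\frac\gamma2\big(D(v)-D(Q)\big)=O(\lambda^2).
\end{equation}
If $\lambda_0$ is small enough, then
\begin{equation}\label{sys}
|Y'|\le\Big(\frac j{2bs}\Big)^{1/2}+C(\lambda j)^{1/2}+C\lambda^2,\qquad j+2F=bY^2+O(Y^4+\lambda^{1/2}).
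\end{equation}
Assume in addition that either $r_1=-\infty$ and $Y=O(\lambda^{1/6})$, or $t_1>0$ and $v(t_1)=Q$. Then
\begin{equation}\label{sharp}
j+|a-1|+|h-h_0|\le C\lambda^2,\qquad v=e^{i\theta}(Q+\tilde\epsilon),\qquad\|\tilde\epsilon\|_{H^1}\le C\lambda^2,\qquad\|y\tilde\epsilon\|_2\le C\lambda s^{-1/2}.
\end{equation}
The constants depend only on $h_0$ and on the constants in \eqref{hyp}.
\end{lemma}

\begin{proof}
Let $A=\lambda^{-1/2}$. The equation for $|v|^2$ and \eqref{banica}, with $\chi=(|y|-A)_+^2$, give
\[
\Big|\frac d{dt}Y^2\Big|\le4\lambda^{-1}j^{1/2}\,Y+2|\dot A|\,Y\|v\|_{L^2(|y|>A)} .
\]
Hence $|Y'|\le2j^{1/2}/\dot\lambda+\frac A2\|v\|_{L^2(|y|>A)}$ almost everywhere. By \eqref{hyp} we have $\dot\lambda^2\ge8bs-C\lambda^2$. Together with \eqref{s2}, this proves the first estimate in \eqref{sys}.

Next, \eqref{hyp} and Lemma \ref{lem:static} give
\[
j+2F=-g\ln a+O(\lambda j^{1/2}+\lambda^2),\qquad K(1-a^2)=\|y\epsilon\|_2^2+O(\lambda j^{1/2}),\qquad\|y\epsilon\|_2=Y+O\big((\lambda j)^{1/2}+\lambda^2\big).
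\]
Since $-g\ln a=\frac g2(1-a^2)+O((1-a^2)^2)$, the second estimate in \eqref{sys} follows. The same three relations give $j+2F\le C(Y^2+\lambda j+\lambda j^{1/2}+\lambda^2)$, and therefore
\[
j+F\le C(Y^2+\lambda^2),\qquad|Y'|\le Cs^{-1/2}(Y+\lambda).
\]
For small $\lambda_0$ we have $Cs^{-1/2}\le\frac1{12}$, so $(\lambda^{-1/12}Y)'\le Cs^{-1/2}\lambda^{11/12}$. We integrate this from $r_1$. In the first case $\lambda^{-1/12}Y\to0$ as $r\to-\infty$. In the second case $Y(r_1)\le C\lambda(t_1)^2$. In both cases we obtain $Y\le C\lambda s^{-1/2}$, and then $j+F\le C\lambda^2$. Now \eqref{sharp} follows from Lemma \ref{lem:static}.
\end{proof}

\subsection{The limiting profile}

\noindent{\bf Proof of Theorem \ref{thm:3}.} By Lemma \ref{lem:var}, Subsection 3.2 applies to $\psi$, and $\lambda\to0$ as $t\downarrow0$.

\smallskip
\emph{Step 1. We show that $\dot\lambda>0$ near $t=0$, that $h$ has a finite limit $h_\infty$, and that $\int_{-\infty}j\,dr<\infty$.}

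Jensen's inequality and \eqref{vcon} give $D(v)\le C$. So $h+j\ge-C$ by \eqref{m3}, that is, $j+\frac K4\dot\lambda^2\ge g|\ln\lambda|-C$. By \eqref{m2}, $\lambda^2$ is convex near $t=0$. It is positive and tends to $0$, so $\dot\lambda>0$.

By \eqref{m4}, $h'\ge-2(h+C_2)$ for some constant $C_2$. Thus $\lambda^2(h+C_2)$ is nondecreasing in $r$. Since $h\ge g\ln\lambda$, its limit at $r=-\infty$ is nonnegative, and so $h\ge-C_2$. Integrating \eqref{m4} now proves the claim. It follows that $\dot\lambda^2\sim8b|\ln\lambda|$, and hence
\begin{equation}\label{rate}
\lambda\sim\sqrt{8b}\;t\,|r|^{1/2},\qquad|r|\sim|\ln t| .
\end{equation}

\emph{Step 2. Let $\sigma(R)=\limsup_{t\downarrow0}t^{-1}\|(|x|-R)_+\phi(t)\|_2$. We show that $\sigma(R)<\infty$ for every $R>0$, and that $\sigma(R)\to0$ as $R\to\infty$.}

Let $\omega$ be smooth, radial and convex, with $\omega=0$ on $B_{1/2}$ and $\omega=|x|-1$ for $|x|\ge\frac32$. Put $\omega_R=R\,\omega(\cdot/R)$, so that $(|x|-R)_+\le\omega_R\le|x|$. Take $\chi=\omega_R^2$ in \eqref{ext}. Then $\nabla^2\chi\ge2\nabla\omega_R\otimes\nabla\omega_R$ and $|\nabla\chi|\le2|x|$. The uncertainty inequality gives $\ell\le C\lambda$, so by \eqref{rate} the error terms in \eqref{ext} are $O(t^{3/2})$. With $k=\|\nabla\omega_R\cdot\nabla\phi\|_2^2$, we obtain
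\[
\ddot I_\chi\ge8k-Ct^{3/2},\qquad|\dot I_\chi|\le4(I_\chi k)^{1/2}.
\]
Let $P=I_\chi+t^3$. The Cauchy-Schwarz inequality gives $\dot P^2\le P(16k+9t)$, and therefore
\[
2P\ddot P-\dot P^2\ge P\,(3t-2Ct^{3/2})\ge0
\]
on an interval $(0,t_R]$, where $t_R$ can be taken independent of $R\ge1$. So $\sqrt P$ is convex there, and it vanishes at $t=0$. Consequently
\[
\sigma(R)\le\tau^{-1}\big(I_\chi(\tau)+\tau^3\big)^{1/2}\qquad\text{for }0<\tau\le t_R .
\]
This is finite. Letting $R\to\infty$ and then $\tau\to0$ shows that $\sigma(R)\to0$.

\smallskip
\emph{Step 3. We show that Lemma \ref{lem:sys} applies with $r_1=-\infty$.}

By \eqref{m3}, \eqref{Dlow} and Step 1, $j\le C-g\ln a$. Hence $a^2j\le C$ and $\delta\le C\lambda$. Taking $A=R/\lambda$ in \eqref{s2} gives
\begin{equation}\label{tail}
\|y\epsilon\|_2\le\lambda^{-1}\|(|x|-R)_+\phi\|_2+CR\,aj^{1/2}+Ce^{-R/(C\lambda)} .
\end{equation}
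Since $t/\lambda\to0$, Step 2 shows that $\limsup_{t\downarrow0}\|y\epsilon\|_2\le CR$ for every $R>0$. So $\|y\epsilon\|_2\to0$. By Lemma \ref{lem:static}, $a\to1$, $D(v)\to D(Q)$ and $Y\to0$.

By \eqref{m1}, the right side of \eqref{m3} equals $h_0+\frac\gamma2D(Q)+O(\lambda^2)$. Thus $j\to h_0-h_\infty$. Since $j$ is integrable in $r$, we get $h_\infty=h_0$ and $j\to0$. Now \eqref{hyp} follows from \eqref{m3} and \eqref{m4}, and so \eqref{sys} holds.

We record two more consequences of \eqref{tail}, \eqref{rate} and $Y\le\|y\epsilon\|_2+C\lambda^{1/2}$. With $R=1$ we get $Y^2\le C(s^{-1}+j)$, so that
\begin{equation}\label{int}
\int_{-\infty}s^{-1}Y^2\,dr<\infty .
\end{equation}
Also, the integrability of $j$ gives a sequence $r_n\to-\infty$ along which $sj\to0$. Along this sequence $\limsup s^{1/2}Y\le C\sigma(R)$ for every $R$. By Step 2,
\begin{equation}\label{seq}
(sY^2)(r_n)\to0 .
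\end{equation}

\emph{Step 4. We show that $Y=O(\lambda^{1/6})$, and conclude.}

Define $\Psi=s(bY^2-F)$. By \eqref{sys}, $F\le\frac b2Y^2+C(Y^4+\lambda^{1/2})$. Since $Y\to0$, this gives
\[
\frac b4sY^2-C\lambda^{1/3}\le\Psi\le bsY^2 .
\]
Using $s'=-1$, $F'=j$ and both parts of \eqref{sys}, we find
\begin{align*}
\Psi'&=-(bY^2-F)+2bsYY'-sj\\
&\le-\frac b2Y^2+(2bsj)^{1/2}Y-sj+CY^4+C\lambda^{1/3}\\
&=-\Big(\sqrt{b/2}\;Y-\sqrt{sj}\Big)^2+CY^4+C\lambda^{1/3}.
\end{align*}
Therefore, for $r>r_n$,
\[
(sY^2)(r)\le C(sY^2)(r_n)+C\lambda^{1/3}+C\int_{r_n}^r\big(s^{-1}Y^2\big)\,sY^2\,dr' .
\]
By \eqref{int} and Gronwall's inequality, $(sY^2)(r)\le C(sY^2)(r_n)+C\lambda^{1/3}$. Letting $n\to\infty$ and using \eqref{seq}, we get $sY^2\le C\lambda^{1/3}$.

Lemma \ref{lem:sys} now gives \eqref{sharp}, and Lemma \ref{lem:frame} converts \eqref{sharp} into \eqref{P}. Finally, \eqref{P} implies $\lambda_*\|\nabla\psi\|_2\to\sqrt M$, which is the stated rate. \qed

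\subsection{Existence of collapsing solutions of mass $\rho^*$}

\noindent{\bf Proof of existence in Theorem \ref{thm:2}.} Fix $(x_0,p_0,E_0)$ and a sequence $t_n\downarrow0$. Let $\psi_n$ be the solution with $\psi_n(t_n)=\T_*(t_n)Q$. At time $t_n$, its parameters $\lambda,\dot\lambda,z,p$ agree with those in \eqref{ode}, and $v=Q$, $j=0$, $h=h_0$.

Fix a small $\lambda_0$, and then $t_0$ with $2\lambda_*(t_0)<\lambda_0$. Consider the largest interval in $[t_n,t_0]$, starting at $t_n$, on which $\psi_n$ exists and
\[
\dot\lambda>0,\qquad j\le1,\qquad a\ge\tfrac12,\qquad\lambda\le\lambda_0 .
\]
On this interval $(z,p)$ is bounded, and \eqref{m1}, \eqref{m3} and \eqref{m4} give \eqref{hyp} with constants independent of $n$. Lemmas \ref{lem:sys} and \ref{lem:frame} then give \eqref{sharp}, $\lambda\le2\lambda_*$ and \eqref{P}. These estimates improve all four conditions, and they bound $\|\nabla\psi_n\|_2$ on the interval. So the interval is all of $[t_n,t_0]$, and $\psi_n$ satisfies \eqref{P} there uniformly in $n$.

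By Lemma \ref{lem:lwp}, a subsequence converges to a solution $S$ of mass $M$. By weak lower semicontinuity, $S$ satisfies \eqref{P}. In particular, $S$ is collapsing and satisfies \eqref{data}.

It remains to compute the energy. Since $\|Q+\ve\|_2^2=M$, we have $(\ve,Q)=-\frac12\|\ve\|_2^2$, and hence $H(Q+\ve)=O(\lambda_*^4)$. Inserting \eqref{P} into the energy, we get
\[
2E(S)=\frac K4\dot\lambda_*^2+g\ln\lambda_*+\frac\gamma2D(Q)+M\big(|p_0|^2+V(x_0)\big)+o(1)=2E_0+o(1)
\]
as $t\downarrow0$. Thus $E(S)=E_0$. \qed

\section{Uniqueness of Collapsing Solutions of Mass $\rho^*$}

In this section we fix $(x_0,p_0,E_0)$ and write $\lambda,z,p,\T$ for $\lambda_*,z_*,p_*,\T_*$. We often use that $\lambda$ and $t/\lambda$ are increasing, and that $t/\lambda\le C|\ln t|^{-1/2}$ and $\lambda^2\le t\le\lambda$ for small $t$.

Let $S$ be a collapsing solution of mass $M$ with these parameters. By Theorem \ref{thm:3}, $S=e^{i\theta_1}\T v_1$, where $v_1=Q+\ve_1$ and $\ve_1$ obeys the bounds in \eqref{P}. Changing $\theta_1$ by $O(\lambda^2)$, we may assume $(v_1,iQ)=0$. Then $\theta_1$ is of class $C^1$. Using \eqref{ode}, a direct computation turns \eqref{SP} into
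\begin{equation}\label{v1}
i\partial_tv_1=\lambda^{-2}\mathcal N(v_1)+(\W+\omega_1)v_1,\qquad\mathcal N(v)=-\Delta v+v-|v|^2v .
\end{equation}
Here $\omega_1$ is a real function of $t$, and
\[
\W=-b|y|^2+V(z+\lambda y)-V(z)-\lambda\nabla V(z)\cdot y+\gamma\ln*|v_1|^2 .
\]
By \eqref{V} and \eqref{log}, $|\W|\le C\jb y^2$ and $|\nabla\W|\le C\jb y$.

We compare $v_1$ with a solution $v_2=Q+\ve_2\in C(I;\Sigma)$, where $I=(t_1,t_2]$ and $t_1\ge0$, of the perturbed equation
\begin{equation}\label{v2}
i\partial_tv_2=\lambda^{-2}\mathcal N(v_2)+(\W+B+\omega_2)v_2+\Rr,\qquad(v_2,iQ)=0 .
\end{equation}
Here $B(t,y)$ and $\omega_2(t)$ are real, and $B(t,0)=0$. With $q=80/39>2$, put
\[
w=v_2-v_1,\qquad N=\sup_I\big(\lambda^{-2}\|w\|_{H^1}+t^{-1}\|yw\|_2\big),\qquad\kappa=\|\ve_1\|_{W^{1,q}}+\|\ve_2\|_{W^{1,q}} .
\]

\begin{proposition}\label{prop}
Let $\mu\in\{0,1\}$ and $N_\mu=N+\mu$. If $t_1>0$, assume that $w(t_1)=0$. Assume also that for some constant $C_0$ and all $t\in I$:
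\begin{enumerate}
\item[(a)] $N\le C_0$ and $\int_{t_1}^t(\kappa+\kappa^2)\le C_0t^{5/2}$;
\item[(b)] $\|\nabla B\|_\infty+\lambda\|B\|_\infty\le C_0N_\mu\lambda^2$ and $\big|\|v_2\|_2^2-M\big|\le C_0\mu\lambda^4$;
\item[(c)] $\Rr=0$ for $|y|\le(C_0\lambda)^{-1}$, $\ \|\Rr\|_{H^1}\le C_0\mu(\lambda+\kappa)$ and $\|y\Rr\|_2\le C_0\mu\,t/\lambda$.
\end{enumerate}
Then, if $t_2$ is small,
\[
N\le C|\ln t_2|^{-1/4}\,(N+\mu),
\]
where $C$ depends only on $C_0$ and $S$.
\end{proposition}

\begin{proof}
Put $\omega=\omega_2-\omega_1$ and $Z=\W+B+\omega_2$. Then
\begin{equation}\label{w}
i\partial_tw=\lambda^{-2}(\L w+G)+Zw+(B+\omega)v_1+\Rr ,
\end{equation}
where $G=\mathcal N(v_2)-\mathcal N(v_1)-\L w$. Up to complex conjugates, $G$ is a sum of terms $Q\ve_kw$ and $\ve_k\ve_lw$. By the Sobolev embeddings,
\begin{equation}\label{G}
\|G\|_2\le C\lambda^2\|w\|_{H^1},\qquad\|G\|_{H^1}\le C(\kappa+\kappa^2)\|w\|_{H^1},\qquad\|yG\|_2\le C\lambda^2\|w\|_{H^1}+C\kappa^2\|yw\|_2 .
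\end{equation}
Using $|B|\le\|\nabla B\|_\infty|y|$ on $Q$ and $|B|\le\|B\|_\infty$ on $\ve_1$, we get from (b) that
\begin{equation}\label{B}
\|Bv_1\|_\Sigma\le CN_\mu\lambda^2 .
\end{equation}
By (c), the pairing of $\Rr$ with an exponentially decaying function is $O(\mu\lambda^2)$.

Pair \eqref{v1}, \eqref{v2} and \eqref{w} with $Q$. The left sides vanish, because $(v_k,iQ)=0$. This gives
\begin{equation}\label{om}
|\omega_1|+|\omega_2|\le C,\qquad|\omega|\le C\lambda^{-2}\|w\|_{H^1}+CN_\mu\lambda^2\le CN_\mu .
\end{equation}
In particular, $|Z|\le C\jb y^2$ and $|\nabla Z|\le C\jb y$. All the quantities integrated below vanish as $t\downarrow t_1$; when $t_1=0$, this is because $N<\infty$.

\smallskip
\emph{Step 1. The directions in \eqref{coer}.} We have $(w,iQ)=0$. Since $\|v_2\|_2^2-M=2(w,Q)+(w,\ve_1+\ve_2)$, we also have
\[
|(w,Q)|\le CN_\mu\lambda^4 .
\]
Let $\varphi$ be one of $i\Lambda Q$, $i\partial_kQ$, $|y|^2Q$, $y_kQ$. In each case $(Q,i\varphi)=0$, so $|(\omega v_1,i\varphi)|\le CN_\mu\lambda^2$. Pairing \eqref{w} with $i\varphi$ therefore gives
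\[
\frac d{dt}(w,\varphi)=\lambda^{-2}\big(w,\L(i\varphi)\big)+O(N_\mu\lambda^2).
\]
By \eqref{alg}, the derivatives of $(w,i\Lambda Q)$ and $(w,i\partial_kQ)$ are $O(N_\mu\lambda^2)$, so these two quantities are $O(N_\mu t\lambda^2)$. By \eqref{alg} again, the derivatives of $(w,|y|^2Q)$ and $(w,y_kQ)$ are then $O(N_\mu t)$. Hence
\begin{equation}\label{dir}
|(w,Q)|+|(w,|y|^2Q)|+\sum_k|(w,y_kQ)|\le CN_\mu t^2 .
\end{equation}

\emph{Step 2. The energy of $w$.} The potential $Z$ is the sum of a smooth potential with bounded second derivatives and a function in $W^{1,\infty}$. Apart from $Zw$ and $\lambda^{-2}\Delta w$, all terms on the right of \eqref{w} lie in $L^1_{\rm loc}(I;\Sigma)$. So the usual regularization justifies the computations in this step and the next.

The term $\lambda^{-2}\L w$ does not contribute to the derivative of $(\L w,w)$. Since $Z$ is real,
\[
|(\L w,iZw)|=\big|(\nabla w,iw\nabla Z)-(Q^2\bar w,iZw)\big|\le C\|w\|_{H^1}\|\jb yw\|_2\le CN^2\lambda^2t .
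\]
Since $\L(iQ)=0$, we have $|(\L w,i\omega v_1)|=|\omega|\,|(\L w,i\ve_1)|\le CN_\mu^2\lambda^4$. We estimate the remaining terms by \eqref{G}, \eqref{B} and (c), and obtain
\[
\Big|\frac d{dt}(\L w,w)\Big|\le CN_\mu^2\,\lambda^2\,(\lambda+\kappa+\kappa^2).
\]
By (a), it follows that $(\L w,w)\le CN_\mu^2\lambda^3t$. Combining this with \eqref{coer} and \eqref{dir}, we get
\begin{equation}\label{H1}
\lambda^{-2}\|w\|_{H^1}\le CN_\mu(t/\lambda)^{1/2}\le CN_\mu|\ln t_2|^{-1/4}.
\end{equation}

\emph{Step 3. The weighted norm.} The real potential $Z$ does not contribute to the derivative of $\|yw\|_2$. By \eqref{G}, \eqref{B}, \eqref{om} and (c),
\[
\frac d{dt}\|yw\|_2\le C\lambda^{-2}\|w\|_{H^1}+CN_\mu\big(t/\lambda+\kappa^2/t\big).
\]
By (a) and a dyadic decomposition, $\int_{t_1}^t\kappa^2\,dt'/t'\le Ct^{3/2}$. So \eqref{H1} gives $t^{-1}\|yw\|_2\le CN_\mu|\ln t_2|^{-1/4}$, and the proposition is proved.
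\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:2}.} Part (1) and the existence in part (2) were proved in Section 3. Let $\psi$ be another collapsing solution of mass $M$ with the same parameters as $S$. By Theorem \ref{thm:3}, $\psi=e^{i\theta_2}\T v_2$, where $\ve_2=v_2-Q$ obeys the bounds in \eqref{P} and $(v_2,iQ)=0$.

Then \eqref{v2} holds on $(0,t_2]$ with $\Rr=0$ and
\[
B(y)=\gamma(\ln*d)(y)-\gamma(\ln*d)(0),\qquad d=|v_2|^2-|v_1|^2 .
\]
Since $\int d=0$, \eqref{log} gives $\|B\|_{W^{1,\infty}}\le C\|w\|_{H^1}$. Condition (a) follows from \eqref{P} and Lemma \ref{lem:kappa}. So Proposition \ref{prop} applies with $\mu=0$, and it gives $N=0$ when $t_2$ is small. Thus $\psi=e^{i\alpha(t)}S$ near $t=0$. Both functions solve \eqref{SP}, so $\alpha$ is constant. By Lemma \ref{lem:lwp}, the identity holds wherever both solutions are defined. \qed

\subsection{Existence of collapsing solutions of mass $\rho>\rho^*$}

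\noindent{\bf Proof of Theorem \ref{thm:1}(2).} The case $f=0$ is contained in Theorem \ref{thm:2}. Let $f\ne0$ and $\Omega=\operatorname{supp}f$. The potential $\tilde V=V+\gamma\ln*|f|^2$ satisfies \eqref{V}. Let $S$ be a collapsing solution of mass $M$ for the potential $\tilde V$, with blow-up point $x_0$. We use the notation of this section with $\tilde V$ in place of $V$. Put
\[
U_0=\tilde V+\gamma M\ln|x-x_0|,\qquad f_1=-i\big(-\Delta f+U_0f-|f|^2f\big).
\]
The function $f_1$ is smooth and supported in $\Omega$.

Let $t_n\downarrow0$ and $\zeta=(1+c_n)(f+tf_1)$. We choose the real number $c_n=O(t_n)$ so that $S(t_n)+\zeta(t_n)$ has mass $M+\|f\|_2^2$. This is possible because $\|S\|_{L^2(\Omega)}\le C\lambda^2$. Let $\psi_n$ solve \eqref{SP}, with the potential $V$, and with this datum at time $t_n$. Then $\eta=\psi_n-\zeta$ satisfies
\[
i\partial_t\eta=-\Delta\eta-|\eta|^2\eta+U\eta+R,\qquad R=-i\partial_t\zeta-\Delta\zeta+U\zeta-|\psi_n|^2\psi_n+|\eta|^2\eta ,
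\]
where
\[
U=\tilde V+\gamma\ln*|S|^2+\gamma\ln*d,\qquad d=|\psi_n|^2-|S|^2-|f|^2,\qquad\int d=0 .
\]
Write $\eta=e^{i\theta_2}\T v_2$, with $(v_2,iQ)=0$ and $(v_2,Q)>0$. Then $w(t_n)=0$, and \eqref{v2} holds with
\[
B(y)=\gamma(\ln*d)(z+\lambda y)-\gamma(\ln*d)(z),\qquad\Rr=e^{-i\theta_2}\T^{-1}R .
\]
Suppose that $N\le1$ on some interval $(t_n,t_2]$. We check (a)--(c) with $\mu=1$ and with $C_0$ independent of $n$ and $t_2$. Condition (a) follows from Lemma \ref{lem:kappa}. For small $t$, the set $\Omega$ lies at a fixed positive distance from $z$, and $\T Q$ is exponentially small on it. By scaling,
\begin{equation}\label{eta}
\|\eta\|_{L^k(\Omega)}\le C\lambda^{1+2/k}\ \ (k=2,3,4),\qquad\|\nabla\eta\|_{L^2(\Omega)}\le C,\qquad\|\eta\|_{L^\infty(\Omega)}\le C(1+\kappa/\lambda).
\end{equation}

\emph{The potential $B$.} Split $d=d_1+d_2$, where $d_1=|\eta|^2-|S|^2$, and $d_2=|\zeta|^2-|f|^2+2\Re(\bar\zeta\eta)$ is supported in $\Omega$. Then $\|d_2\|_3\le Ct$, and $m:=\int d_1=-\int d_2$ is $O(\lambda^2)$. Apply \eqref{log} to $d_1$ in the variable $y$, and to $d_2$ in the variable $x$. This gives
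\[
\ln*d=m\Big(\tfrac12\ln\big(\lambda^2+|x-z|^2\big)-\ln\jb x\Big)+O(t),\qquad\|\nabla_x\ln*d\|_\infty\le C\lambda .
\]
The bracket is $O(|\ln\lambda|)$, so $\|\ln*d\|_\infty\le Ct$. The bounds on $B$ in (b) follow.

\emph{The source $R$.} By \eqref{log} in the variable $y$, the function $\ln*(|S|^2-|\T Q|^2)$ is $O(\lambda^2)$, and its $x$-gradient is $O(\lambda)$. By Newton's theorem, $\ln*|\T Q|^2-M\ln|x-z|$ and its gradient are exponentially small on $\Omega$. Since $|z-x_0|\le Ct$, we obtain
\[
|U-U_0|\le Ct\quad\text{and}\quad|\nabla U|\le C\qquad\text{on }\Omega .
\]
By the choice of $f_1$, the function $-i\partial_t\zeta-\Delta\zeta+U_0\zeta-|\zeta|^2\zeta$ is $O(t)$ in $C^1$. Up to complex conjugates, the other terms in $R$ are $(U-U_0)\zeta$, $\zeta^2\eta$ and $\zeta\eta^2$. So $R$ is supported in $\Omega$, and \eqref{eta} gives
\[
\|R\|_2\le Ct,\qquad\|\nabla R\|_2\le C(1+\kappa/\lambda).
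\]
Since $t\dot\lambda\le\lambda$, it follows that
\[
\|\Rr\|_{H^1}\le C\big(\dot\lambda\|R\|_2+\lambda\|\nabla R\|_2\big)\le C(\lambda+\kappa),\qquad\|y\Rr\|_2\le Ct/\lambda .
\]
This is (c). Finally, $\|\eta(t_n)\|_2^2=M$ and $\big|\frac d{dt}\|\eta\|_2^2\big|\le2\|R\|_2\|\eta\|_{L^2(\Omega)}\le Ct\lambda^2$, which completes (b).

Proposition \ref{prop} now gives $N\le\frac12$ whenever $t_2\le t_0$, where $t_0$ is small and independent of $n$. By continuity and Lemma \ref{lem:lwp}, $\psi_n$ exists on $[t_n,t_0]$ and $N\le1$ there. By Lemma \ref{lem:lwp} again, a subsequence converges to a solution $\psi$ of mass $M+\|f\|_2^2$. The function $\psi-f-tf_1$ has the form \eqref{P}. Hence $\psi$ is collapsing, and $|\psi(t)|^2\rightharpoonup M\delta_{x_0}+|f|^2$. \qed

\appendix
\section{Appendix}

We give here the proofs of Lemmas \ref{lem:lwp} and \ref{lem:GN}, and two estimates used in Sections 3 and 4.

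\medskip
\noindent{\bf Proof of Lemma \ref{lem:lwp}.} Let $\rho$ be the mass of the datum. Following \cite{Mas}, write \eqref{SP} as
\[
i\partial_t\psi=\mathcal A\psi+\gamma W[\psi]\psi-|\psi|^2\psi,\qquad\mathcal A=-\Delta+V+\gamma\rho\ln\jb x,\qquad W[\psi]=\ln*|\psi|^2-\|\psi\|_2^2\ln\jb x .
\]
By Fujiwara's dispersive estimate \cite{Fu}, the group $e^{-it\mathcal A}$ satisfies the Strichartz estimates on bounded time intervals. The constants depend only on bounds for the derivatives of order at least two of the potential. In particular, we may use the pairs $L^\infty_tL^2_x$ and $L^4_{t,x}$, with sources in $L^1_tL^2_x+L^{4/3}_{t,x}$.

Let $\nu=(1+V+\ln\jb x)^{1/2}$. Then $\nabla\nu$ and $\Delta\nu$ are bounded, and $|\nabla V|\le C\nu$. So the commutators of $\mathcal A$ with $\nabla$ and $\nu$ map $X$ into $L^2$. By \eqref{log}, $W$ is locally Lipschitz from $X$ to $W^{1,\infty}$. By H\"older's inequality and $H^1\subset L^8$, the maps $u\mapsto\nabla(|u|^2u)$ and $u\mapsto\nu|u|^2u$ are locally Lipschitz from $X$ to $L^{4/3}$, with cubic bounds. Thus the Duhamel map is a contraction in a ball of $C(I;X)$ if $I$ is short. The conservation laws follow by regularization, as in \cite{Mas,Ca}. The same estimates with $\jb x$ in place of $\nu$ give the persistence of $\Sigma$ and \eqref{str}.

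Suppose that $\|\nabla\psi(t)\|_2\le C$ at some time $t$. The energy then bounds $\int V|\psi|^2$ and $\iint\ln\jb{x-x'}|\psi(x)|^2|\psi(x')|^2$. So $\int\ln\jb{x-\xi}|\psi|^2\le C'$ for some $\xi\in\R^2$. The argument above holds with $\jb{x-\xi}$ in place of $\jb x$, uniformly in $\xi$. The solution therefore extends for a time which depends only on $C$, the mass and the energy. This proves the blow-up alternative.

For two solutions of equal mass which are bounded in $\Sigma$, \eqref{log} gives
\[
\|W[\psi]-W[\tilde\psi]\|_\infty\le C\big(\|\psi-\tilde\psi\|_2+\|\psi-\tilde\psi\|_4\big).
\]
The Strichartz estimates then show that such solutions depend on their data in a Lipschitz way for the $L^2$ norm. The embedding $\Sigma\subset L^2$ is compact, so a subsequence of $\psi_n(t_0)$ converges in $L^2$ to an element of $\Sigma$. The solution with this datum is the limit of $\psi_n$ as long as it exists. It inherits the bounds in $\Sigma$, so it exists on $(0,t_0]$. \qed

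\medskip
\noindent{\bf Proof of \eqref{stab}.} By scaling we may assume $\ell=1$. The estimate is trivial unless $H(u)$ is small. By the compactness of optimizing sequences for \eqref{GN} \cite{We86,HK}, $u$ is then close in $H^1$ to $Q$, up to a phase and a translation. By the implicit function theorem, after a further small phase, translation and dilation, $u$ becomes $Q+w$ with $w$ small and orthogonal to $iQ$, $y_kQ$ and $|y|^2Q$. The mass constraint gives $(w,Q)=-\frac12\|w\|_2^2$. Hence, by \eqref{coer},
\[
H(Q+w)=(\L w,w)+O(\|w\|_{H^1}^3)\ge c\|w\|_{H^1}^2 .
\]
Since $\|\nabla u\|_2=\|\nabla Q\|_2$, the dilation factor is $1+O(\|w\|_{H^1})$. This proves \eqref{stab}. \qed

\begin{lemma}\label{lem:frame}
In the setting of Lemma \ref{lem:sys}, assume that \eqref{sharp} holds and that $(\lambda,z,p)-(\lambda_*,z_*,p_*)\to0$ as $t\downarrow t_1$. Then $\lambda=\lambda_*(1+O(\lambda^2))$, and \eqref{P} holds on $(t_1,t_2]$, with constants independent of $t_1$.
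\end{lemma}

\begin{proof}
Let $t(\cdot)$ and $t_*(\cdot)$ be the inverse functions of $\lambda$ and $\lambda_*$. Since $h=h_0+O(\lambda^2)$, their derivatives agree up to a factor $1+O(\lambda^2)$. They take the same value at $\lambda(t_1+)$, so $t(\lambda)=t_*(\lambda)(1+O(\lambda^2))$. As $t\dot\lambda_*\le\lambda_*$, we get $\lambda=\lambda_*(1+O(\lambda^2))$, and then $\dot\lambda-\dot\lambda_*=O(\lambda^2)$. By \eqref{m1} and Gronwall's inequality, $|p-p_*|\le Ct\lambda^2$ and $|z-z_*|\le Ct^2\lambda^2$.

Therefore, up to a phase, $\T_*^{-1}\T$ is composed of a dilation by $1+O(\lambda^2)$, a translation by $O(\lambda^2)$, and multiplication by $\exp(i\beta\cdot y+i\beta'|y|^2)$ with $|\beta|+|\beta'|\le C\lambda^2$. Such a map moves $Q$ by $O(\lambda^2)$ in $\Sigma$. It preserves the bounds on $\tilde\epsilon$ in \eqref{sharp} up to a constant. Since $\lambda s^{-1/2}\le Ct$, we obtain \eqref{P}.
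\end{proof}

\begin{lemma}\label{lem:kappa}
Let $\psi$ solve \eqref{SP} on $(t_1,t_2]$. Let $\zeta(t)$ be bounded in $C^1$ and supported in a fixed compact set ($\zeta=0$ is allowed). Suppose that $\psi-\zeta$ has the form \eqref{P}. Then, with $q=80/39$ and $C$ independent of $t_1$,
\[
\int_{t_1}^t\big(\|\ve\|_{W^{1,q}}+\|\ve\|_{W^{1,q}}^2\big)\le Ct^{5/2}.
\]
\end{lemma}

\begin{proof}
Let $J=[\tau/2,\tau]\cap(t_1,t_2]$. On $J$ we have $\|\psi\|_\Sigma\le C/\tau$ and
\[
\|\ve\|_{W^{1,4}}\le C\big(1+\|\nabla\psi\|_4+\|\jb x\psi\|_4\big).
\]
So \eqref{str} gives $\|\ve\|_{L^4(J;W^{1,4})}\le C\tau^{-3}$. By interpolation with \eqref{P}, $\|\ve\|_{W^{1,q}}\le C\lambda_*^{19/10}\|\ve\|_{W^{1,4}}^{1/20}$. For $k=1,2$, H\"older's inequality now gives
\[
\int_J\|\ve\|_{W^{1,q}}^k\le C\lambda_*(\tau)^{19k/10}\,\tau^{1-k/80}\,\tau^{-3k/20}\le C\tau^{5/2}.
\]
Summing over $\tau=2^{-l}t$, $l\ge0$, completes the proof.
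\end{proof}

\end{document}
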